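\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\vp}{\varphi}
\newcommand{\bp}{{\bar\varphi}}
\newcommand{\bk}{{\bar\kappa}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Exact tail behaviour of supCOGARCH processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Behme, Chong and Kl\"uppelberg introduced three superpositions of COGARCH volatility processes and identified the exponent of their tails. We determine these tails up to asymptotic equivalence and prove that they are regularly varying, with no regularity assumption on the superposition measure. The three models share the tail index but in general have different slowly varying factors. We assume a moment of order slightly above the tail index, and we show that no weaker moment condition suffices. If the superposition measure has an atom at its right endpoint, we obtain the missing tail constant of the third model without this assumption. If the measure reaches the boundary of the stationarity region, the tails are slowly varying.
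\end{abstract}

\section{Introduction}\label{s1}

Heavy tails are one of the main reasons for using GARCH-type models in finance. In the COGARCH model of \cite{KLM04} the volatility solves
\[ \dd V^\vp_t=(\beta-\eta V^\vp_t)\,\dd t+\vp V^\vp_{t-}\,\dd S_t, \]
where $S$ sums the squared jumps of a L\'evy process $L$. By the theory of Kesten \cite{Kesten} and Goldie \cite{Goldie}, the stationary tail is asymptotically a multiple of $x^{-\kappa(\vp)}$, even for light-tailed $L$; see \cite{KLM06}. The index $\kappa(\vp)$ decreases in $\vp$.

Behme, Chong and Kl\"uppelberg \cite{BCK} obtained multi-factor models by mixing over $\vp$ with a probability measure $\pi$; see also \cite[Sect.~5.2]{CK}, and \cite{Zaf} for aggregation in discrete time. The supCOGARCH~1 process averages independent COGARCH processes, and the supCOGARCH~2 process averages COGARCH processes with a common driver. The supCOGARCH~3 process draws a new parameter from $\pi$ at each jump. Let $\bp$ be the right endpoint of $\pi$ and $\bk=\kappa(\bp)$. By \cite[Props.~3.5, 3.13 and 3.19]{BCK}, all three stationary tails are of the form $x^{-\bk+o(1)}$. If $\pi$ has an atom at $\bp$, the first two are equivalent to a multiple of $x^{-\bk}$, whereas the third is only enclosed between two such multiples. Without an atom, and hence for every $\pi$ with a density, the only further information is that the tails are $o(x^{-\bk})$. This gives neither their order nor their regular variation.

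To our knowledge these are still the best results on the tails of these models. For supOU processes, precise tails follow from infinite divisibility \cite{FK,GK}. Implicit renewal theory covers generalized Ornstein-Uhlenbeck processes modulated by a finite Markov chain \cite{AB}. For recursions with diagonal matrices, which correspond to finitely many values of $\vp$, the components are typically asymptotically independent \cite{Damek,MW}, and the size of their joint extremes has been found in \cite{DM}. In our problem, however, infinitely many components contribute, and they approach complete dependence as their parameters approach $\bp$.

We find the exact asymptotics in all three models. The main step is to describe the whole random function $\vp\mapsto V_0^\vp$ when it is large. At a high level $\la$, the function $\kappa(\vp)\log V_0^\vp$ is close to a parabola of width $\la^{-1/2}$. We prove that it may be replaced by an explicit random parabola in the tail of $\int V_0^\vp\,\pi(\dd\vp)$, uniformly in $\pi$. The uniformity allows for random $\pi$. This settles the supCOGARCH~3 process as well, since it turns out to be tail equivalent to a supCOGARCH~2 process whose superposition measure is produced by stick-breaking.

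Several classical ideas enter the proofs. The exponential martingales attached to different $\vp$ are likelihood ratios, and our change of measure and local expansion follow the analysis of mixture tests by Lai and Siegmund \cite{LS} and Pollak \cite{Pollak}. The local limit is of H\"usler-Reiss type \cite{HR}, and the passage from local to global is a variant of Pickands' double sum method \cite{Pickands}. For Cram\'er asymptotics averaged over a random parameter in risk theory, see \cite{ST}.

Section~\ref{s2} fixes the notation. Section~\ref{s3} contains the tail asymptotics (Theorems~\ref{thm1}, \ref{thm2} and~\ref{thm3}) and their explicit forms. In Section~\ref{s4} we show that regular variation can fail under the hypothesis of \cite{BCK}, and we treat the boundary of the stationarity region. The models are compared in Section~\ref{s5}, and all proofs are collected in Section~\ref{s6}.

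\section{Notation and Preliminaries}\label{s2}

\subsection{Stationary COGARCH processes}

Fix $\beta,\eta>0$ and let $\nu\ne0$ be the L\'evy measure of the driftless subordinator $S$. Since only marginal laws matter, we let time run backwards from $0$. Let $(t_i,y_i)$ be the points of a Poisson random measure on $(0,\infty)^2$ with intensity $\dd t\,\nu(\dd y)$, so that $S$ jumps by $y_i$ at time $-t_i$. For $\vp\geq0$ put
\[ \xi^\vp_t=-\eta t+\sum_{t_i\le t}\log(1+\vp y_i),\qquad \Psi(u,\vp)=\log\E[\ee^{u\xi_1^\vp}]=-\eta u+\int\big((1+\vp y)^u-1\big)\,\nu(\dd y). \]
The stationarity region is $\Phi_L=\{\vp\colon\E[\xi^\vp_1]<0\}=[0,\vp_{\max})$. For $\vp\in\Phi_L$, the stationary COGARCH volatility just before time $-t$ is
\[ V^\vp(t)=\beta\int_t^\infty\ee^{\xi^\vp_s-\xi^\vp_t}\,\dd s,\qquad V^\vp:=V^\vp(0). \]
It is at least $\beta/\eta$, and it is continuous and increasing in $\vp$. The family $(V^\vp(t))_\vp$ is a copy of $V=(V^\vp)_\vp$ which is independent of the points with $t_i\le t$. For a finite measure $m$ we write $|m|$ for its mass and $V[m]=\int V^\vp\,m(\dd\vp)$.

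\subsection{The three superpositions}

Let $\pi$ be a probability measure on $\Phi_L$ with $\bp:=\sup\operatorname{supp}\pi>0$. Attach to the points $(t_i,y_i)$ independent marks $\phi_i$ with law $\pi$. By \cite[Sect.~3]{BCK}, the stationary laws of the supCOGARCH processes are those of
\begin{equation}\label{models}
\bar V^{(1)}=\sum_j p_jV_j^{\vp_j},\qquad \bar V^{(2)}=V[\pi],\qquad \bar V^{(3)}=\frac\beta\eta+\sum_i\ee^{-\eta t_i}\phi_iy_iV^{\phi_i}(t_i).
\end{equation}
In the first model $\pi=\sum_jp_j\delta_{\vp_j}$ with $p_j>0$, and the $V_j$ are independent copies of $V$. For $\pi=\delta_\vp$ we have $\bar V^{(3)}=V^\vp$. As in \cite{BCK}, the variable under consideration is always assumed to be a.s.\ finite. For $\bar V^{(2)}$ and $\bar V^{(3)}$ this is automatic when $\bp<\vp_{\max}$, because both are bounded by $V^\bp$.

\subsection{Assumptions and constants}

The hypothesis of \cite{BCK} is that, for some $\bk>0$,
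\begin{equation}\label{T}
\Psi(\bk,\bp)=0\quad\text{and}\quad\E[S_1^\bk\log^+S_1]<\infty.
\end{equation}
It implies $\bp<\vp_{\max}$ and, by \cite[Thm.~6]{KLM06}, the existence of
\[ C:=\lim_{x\to\infty}x^\bk\,\PP[V^\bp>x]\in(0,\infty). \]
We mostly work under the slightly stronger condition that, for some $q>\bk>0$,
\begin{equation}\label{Tq}
\Psi(\bk,\bp)=0\quad\text{and}\quad\E[S_1^q]<\infty.
\end{equation}
Whenever $\E[S_1^q]<\infty$ we set
\[ \kappa(\vp)=\max\{u\in[0,q]\colon\Psi(u,\vp)\le0\}. \]
This function is continuous and non-increasing, with $\kappa(\vp_{\max})=0$. Where $0<\kappa(\vp)<q$, it is the positive root of $\Psi(\cdot,\vp)$ and is smooth with a negative derivative. Under \eqref{Tq} we have $\kappa(\bp)=\bk$. With $\nu^*(\dd y)=(1+\bp y)^\bk\nu(\dd y)$ and $\mu=\partial_u\Psi(\bk,\bp)>0$, define
\begin{equation}\label{const}
c=-\frac{\kappa'(\bp)}{\bk}=\frac1\mu\int\frac{y}{1+\bp y}\,\nu^*(\dd y),\qquad
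b=\frac\bk\mu\int\Big(\frac y{1+\bp y}-c\log(1+\bp y)\Big)^2\nu^*(\dd y).
\end{equation}
The function in brackets has $\nu^*$-integral $-c\eta\neq0$, so $b>0$. Lemma~\ref{lem-unif} will also give $C=\beta\,\E[(V^\bp)^{\bk-1}]/\mu$.

In some of the explicit formulas, but in none of the theorems, we assume that
\begin{equation}\label{RV}
F(\eps):=\pi([\bp-\eps,\bp])\ \text{ is regularly varying at $0$ with index $\gamma\ge0$.}
\end{equation}
Asymptotic relations in $x$ refer to $x\to\infty$.

\section{Tails of the supCOGARCH volatility processes}\label{s3}

\subsection{The supCOGARCH 1 volatility process}\label{s31}

For independent components, a large value comes from a single summand. The resulting series is finite under the condition
\begin{equation}\label{S}
\sum_{j\colon\vp_j\le\vp}p_j^{\kappa(\vp_j)}<\infty\quad\text{for every }\vp<\vp_{\max}.
\end{equation}
The next two statements are proved in Section~\ref{s62}.

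\begin{lemma}\label{lem-S}
If $\E[S_1^q]<\infty$ with $q>1$, then \eqref{S} follows from $\bar V^{(1)}<\infty$ a.s.
\end{lemma}

\begin{theorem}\label{thm1}
Assume \eqref{Tq} and, if $q\le1$, also \eqref{S}. Then the tail of $\bar V^{(1)}$ is regularly varying with index $-\bk$, and
\[ \PP[\bar V^{(1)}>x]\sim C\sum_j(p_j/x)^{\kappa(\vp_j)}. \]
\end{theorem}

We follow one superposition measure through all three models.

\begin{example}\label{ex1}
Let $\vp_j=\bp(1-1/j)$ and let $p_j$ be proportional to $j^{-1-\gamma}$, where $\gamma>0$ and $(1+\gamma)\bk>1$. Then \eqref{RV} holds. Comparing the series with an integral shows that the tail of $\bar V^{(1)}$ has order $x^{-\bk}(\log x)^{1-(1+\gamma)\bk}$.
\end{example}

\subsection{The supCOGARCH 2 volatility process}\label{s32}

With a common driver, neighbouring components are large simultaneously. Let $\Lambda$ have the gamma density $\la^{1/2}\ee^{-\la}/\Gamma(3/2)$, and let $\Theta$ be independent and uniform on $[\bp-\sqrt{2/b},\bp+\sqrt{2/b}]$. Put
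\begin{equation}\label{U}
U^\vp=\exp\Big(\frac{\Lambda}{\kappa(\vp)}\Big(1-\frac b2(\vp-\Theta)^2\Big)\Big),\qquad U[m]=\int U^\vp\,m(\dd\vp).
\end{equation}
Thus $\PP[U[\pi]>x]$ is the integral of an elementary density over an explicit subset of the plane. The proofs for this subsection are in Section~\ref{s63}.

\begin{theorem}\label{thm2}
Assume \eqref{Tq}. For every $\pi$, the tail of $\bar V^{(2)}$ is regularly varying with index $-\bk$, and
\[ \PP[\bar V^{(2)}>x]\sim C\,\PP\big[U[\pi]>x\big]. \]
\end{theorem}

The formula simplifies unless $\pi$ is very thin at its endpoint.

\begin{corollary}\label{cor2}
Assume \eqref{Tq}, and that $\pi([\bp-\eps,\bp])\ge\eps^r$ for some $r>0$ and all small $\eps$. Then
\[ \PP[\bar V^{(2)}>x]\sim Cx^{-\bk}\Big(\int x^{-c(\bp-\vp)}\,\pi(\dd\vp)\Big)^\bk. \]
Under \eqref{RV} this is equivalent to $Cx^{-\bk}\big(\Gamma(1+\gamma)F(1/(c\log x))\big)^\bk$.
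\end{corollary}

\begin{example}[Ex.~\ref{ex1} continued]
The tail of $\bar V^{(2)}$ has order $x^{-\bk}(\log x)^{-\gamma\bk}$.
\end{example}

\subsection{The supCOGARCH 3 volatility process}\label{s33}

Let $J_t=\sum_{t_i\le t}\log(1+\bp y_i)$ and define a random probability measure by
\begin{equation}\label{Pi}
\Pi=\sum_iw_i\delta_{\phi_i},\qquad w_i=\ee^{-J_{t_i-}}-\ee^{-J_{t_i}}=\bp y_i\ee^{-J_{t_i}}.
\end{equation}
The $w_i$ are the stick-breaking weights of a regenerative composition in the sense of \cite{GP}. Let $\Pi^*$, $w_i^*$ and $J^*$ be constructed in the same way with $\nu^*$ in place of $\nu$, independently of $V$ and $U$. The following results are proved in Section~\ref{s64}.

\begin{theorem}\label{thm3}
\begin{enumerate}
\item[(a)] Under \eqref{T},
\[ \lim_{x\to\infty}x^\bk\,\PP[\bar V^{(3)}>x]=C\,\E\big[\Pi^*(\{\bp\})^\bk\big]. \]
\item[(b)] Assume \eqref{Tq}. For every $\pi$, the tail of $\bar V^{(3)}$ is regularly varying with index $-\bk$, and
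\[ \PP[\bar V^{(3)}>x]\sim\PP\big[V[\Pi^*]>x\big]\sim C\,\PP\big[U[\Pi^*]>x\big]. \]
\end{enumerate}
\end{theorem}

Part (a) shows that the lower and upper constants in \cite[Prop.~3.19]{BCK} coincide. Without an atom at $\bp$, the order of the tail depends on the small jumps of $S$.

\begin{corollary}\label{cor3}
Assume \eqref{Tq} and $\pi(\{\bp\})=0$.
\begin{enumerate}
\item[(a)] Suppose that $\int y^\bk\,\nu(\dd y)<\infty$, which always holds if $\bk\ge1$. Then
\[ \PP[\bar V^{(3)}>x]\sim C\omega\int x^{-\kappa(\vp)}\,\pi(\dd\vp),\qquad\omega=\frac{\bp^\bk}{\eta\bk}\int y^\bk\,\nu(\dd y). \]
Under \eqref{RV} this is equivalent to $C\omega\,\Gamma(1+\gamma)x^{-\bk}F(1/(c\bk\log x))$.
\item[(b)] Suppose that \eqref{RV} holds and $\nu((y,\infty))\sim ky^{-\alpha}$ as $y\downarrow0$, with $k>0$ and $\bk<\alpha<1$. Put $D_\alpha=k\bp^\alpha\Gamma(1-\alpha)\int_0^\infty\ee^{-\alpha J_t^*}\dd t$. Then
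\[ \PP[\bar V^{(3)}>x]\sim C\,\frac{\Gamma(1-\bk/\alpha)}{\Gamma(1-\bk)}\,\E[D_\alpha^{\bk/\alpha}]\;x^{-\bk}\Big(\Gamma(1+\gamma)F\Big(\frac1{c\alpha\log x}\Big)\Big)^{\bk/\alpha}. \]
\end{enumerate}
\end{corollary}

\begin{example}[Ex.~\ref{ex1} continued]
For a compound Poisson or variance gamma process $L$, the tail of $\bar V^{(3)}$ has order $x^{-\bk}(\log x)^{-\gamma}$. In case (b) it has order $x^{-\bk}(\log x)^{-\gamma\bk/\alpha}$.
\end{example}

\section{The role of the assumptions}\label{s4}

One might hope that \eqref{T} already implies regular variation. It does not, and neither does any moment condition of order $y^{\bk+o(1)}$. Proofs are given in Section~\ref{s65}.

\begin{theorem}\label{thm-sharp}
Let $\bk>0$ and let $f\colon[1,\infty)\to(0,\infty)$ satisfy $\log f(y)/\log y\to\bk$ as $y\to\infty$. There are $\eta>0$, a finite discrete measure $\nu$ on $[1,\infty)$ and a discrete $\pi$ such that \eqref{T} holds and $\int f\,\dd\nu<\infty$, but none of $\bar V^{(1)},\bar V^{(2)},\bar V^{(3)}$ has a regularly varying tail.
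\end{theorem}

Condition \eqref{T} excludes $\bp=\vp_{\max}$, where the index degenerates to $0$. Regular variation persists there.

\begin{theorem}\label{thm-bdry}
Let $\bp=\vp_{\max}$ and $\E[S_1^q]<\infty$ for some $q>0$. Let $k\in\{1,2,3\}$ with $\bar V^{(k)}<\infty$ a.s., and assume \eqref{S} if $k=1$ and $q\le1$. Then the tail of $\bar V^{(k)}$ is slowly varying.
\end{theorem}

If $S_1$ has all moments, then \eqref{Tq} holds with some $q>1$ whenever $0<\bp<\vp_{\max}$. We therefore obtain a statement for the whole parameter range.

\begin{corollary}
If $L_1$ has moments of all orders, then every stationary supCOGARCH 1, 2 or 3 volatility process with $\pi\ne\delta_0$ has a regularly varying marginal tail. Its index is minus the largest root of $\Psi(\cdot,\bp)$.
\end{corollary}

\section{Comparison and conclusions}\label{s5}

\begin{remark}
(a) Let $\bar p=\pi(\{\bp\})\in(0,1)$. The tail constant of the first two models is $C\bar p^\bk$. Since $\Pi^*(\{\bp\})$ is non-degenerate with mean $\bar p$, the constant of the third is larger for $\bk>1$, equal for $\bk=1$ and smaller for $\bk<1$. For $\bk=2$ it equals $C(\bar p^2+\bar p(1-\bar p)\omega)$, by \eqref{omega} below.\\[2mm]
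(b) In the running example with $\int y^\bk\,\nu(\dd y)<\infty$, the three tails have order $x^{-\bk}(\log x)^{-\varrho}$ with $\varrho=\gamma\bk+\bk-1$, $\gamma\bk$ and $\gamma$, respectively. These exponents are pairwise different unless $\bk=1$. In particular, $\E[(\bar V^{(k)})^\bk]$ can be finite in one model and infinite in another with the same parameters.\\[2mm]
(c) Two questions are not answered here. We do not identify the slowly varying function in Theorem~\ref{thm-bdry}. Nor do we treat drivers so heavy-tailed that $\Psi(\cdot,\bp)$ has no positive root although $\bp<\vp_{\max}$. Both cases lie outside \eqref{T}.
\end{remark}

\section{Proofs and auxiliary results}\label{s6}

The letter $K$ denotes constants that may change from line to line. We freely use Potter's bounds and Karamata's theorems \cite[Sects.~1.5--1.7]{BGT}, and we remove negligible summands by means of
\begin{equation}\label{split}
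\PP[Y+Y'>x]\le\PP[Y>(1-\eps)x]+\PP[Y'>\eps x].
\end{equation}
Since $\xi^\vp_t+\eta t$ increases,
\begin{equation}\label{mom}
V^\vp\le\beta\ee^\eta\sum_{n\ge1}\ee^{\xi_n^\vp},\qquad\text{so that}\quad\E[(V^\vp)^u]<\infty\ \text{ if $u>0$ and }\Psi(u,\vp)<0.
\end{equation}

\subsection{Uniform tail estimates for the COGARCH process}\label{s61}

For $v=0$, the next identity is a form of the factorization of exponential functionals in \cite{PPS}.

\begin{lemma}\label{lem-fact}
Let $\vp,\theta\in\Phi_L$, $u>0$ and $v\ge0$. Put $\zeta=u\xi^\vp+v\xi^\theta$, $\psi(z)=\PP[\sup_t\zeta_t>z]$, $G=u\log V^\vp+v\log V^\theta$ and $D=\beta(u/V^\vp+v/V^\theta)$. Then
\[ \PP[G>z]=\E[D\,\psi(z-G)]\big/|\E[\zeta_1]|,\qquad z\in\mathbb R. \]
\end{lemma}

\begin{proof}
Define $G(t)$ and $D(t)$ from $V^\vp(t)$ and $V^\theta(t)$. The function $t\mapsto\zeta_t+G(t)$ is absolutely continuous and decreases from $G$ to $-\infty$ with derivative $-D(t)$. Hence, for Borel $f\ge0$,
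\[ \int_{-\infty}^Gf(z)\,\dd z=\int_0^\infty f(\zeta_t+G(t))D(t)\,\dd t. \]
The pair $(G(t),D(t))$ is a copy of $(G,D)$ independent of $\zeta_t$. As $\zeta$ has no negative jumps and negative mean, its potential measure has density $\psi/|\E[\zeta_1]|$; see \cite[Ch.~8]{Kyp}. Taking expectations proves the claim for almost every $z$, and both sides are right-continuous.
\end{proof}

\begin{lemma}\label{lem-unif}
Let $\E[S_1^q]<\infty$ and $\theta\in\Phi_L$.
\begin{enumerate}
\item[(a)] There is $K$ such that $\PP[V^\vp>x]\le Kx^{-\kappa(\vp)}$ for all $\vp\le\theta$ and $x>0$.
\item[(b)] If $\kappa(\theta)<q$, then $x^{\kappa(\vp)}\PP[V^\vp>x]\to\beta\,\E[(V^\theta)^{\kappa(\theta)-1}]/\partial_u\Psi(\kappa(\theta),\theta)$ as $(x,\vp)\to(\infty,\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g_\vp(z)=\ee^{\kappa(\vp)z}\PP[\sup_t\xi^\vp_t>z]$. The maximal inequality for the supermartingale $\ee^{\kappa(\vp)\xi^\vp}$ gives $g_\vp\le1$. By Lemma~\ref{lem-fact},
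\[ x^{\kappa(\vp)}\PP[V^\vp>x]=\beta\,\E\big[(V^\vp)^{\kappa(\vp)-1}g_\vp(\log(x/V^\vp))\big]\big/|\E[\xi_1^\vp]|. \]
Locally in $\vp$, the variables $(V^\vp)^{\kappa(\vp)-1}$ are dominated by some $K(V^{\theta'})^u$ with $0<u<\kappa(\theta')$, which is integrable by \eqref{mom}. This proves (a) by compactness. For (b) it remains to show that
\begin{equation}\label{CL}
g_{\vp_n}(z_n)\to|\E[\xi_1^\theta]|\big/\partial_u\Psi(\kappa(\theta),\theta)\quad\text{whenever }(z_n,\vp_n)\to(\infty,\theta).
\end{equation}
Put $h_\vp(w)=\eta^{-1}\nu(\{y\colon\log(1+\vp y)>w\})$. The Pollaczek-Khinchine equation reads
\[ g_\vp(z)=r_\vp(z)+\int_0^zg_\vp(z-w)f_\vp(w)\,\dd w,\qquad z\ge0, \]
where $f_\vp(w)=\ee^{\kappa(\vp)w}h_\vp(w)$ is a probability density and $r_\vp(z)=\ee^{\kappa(\vp)z}\int_z^\infty h_\vp\le\int_z^\infty f_\vp$. Since $\kappa(\theta)<q$, we have $f_\vp\to f_\theta$ in $L^1((1+w)\dd w)$.

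Pass to a subsequence along which $g_{\vp_n}(z_n+\cdot)$ has a weak$^*$ limit $g$ in $L^\infty$. By the equation, these functions converge pointwise to $g*f_\theta$. So we may take $g=g*f_\theta$ everywhere, and $g$ is constant by the Choquet-Deny theorem. Integrating the equation gives
\[ \int_0^zg_\vp(z-w)\Big(\int_w^\infty f_\vp\Big)\dd w=\int_0^zr_\vp. \]
Hence the constant is $\int r_\theta\big/\int wf_\theta(w)\,\dd w$. The numerator equals $|\E[\xi_1^\theta]|/(\eta\kappa(\theta))$ and the denominator equals $\partial_u\Psi(\kappa(\theta),\theta)/(\eta\kappa(\theta))$, which proves \eqref{CL}.
\end{proof}

\subsection{Proofs for Section \ref{s31}}\label{s62}

Write $Z_j=p_jV_j^{\vp_j}$ and $n(x)=\sum_j\PP[Z_j>x]$. Since $\bar V^{(1)}<\infty$, the three series theorem gives $\sum_j\E[1\wedge Z_j]<\infty$.

\begin{proof}[Proof of Lemma~\ref{lem-S}]
The terms with $\kappa(\vp_j)>1$ are at most $p_j$. On the compact set $\{\theta\le\vp\colon\kappa(\theta)\le1\}$, Lemma~\ref{lem-unif}(b) gives $x^{-\kappa(\theta)}\le K\PP[V^\theta>x]$ for all large $x$. So all but finitely many of the other terms are at most $K\PP[Z_j>1]$, which is summable.
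\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $h(x)=\sum_j(p_j/x)^{\kappa(\vp_j)}$. Single terms show that $h(x)\ge x^{-\bk-o(1)}$. For each small $\delta>0$, the indices with $\vp_j\le\bp-\delta$ contribute $O(x^{-\kappa(\bp-\delta)})=o(h(x))$ to both $h$ and $n$, by Lemma~\ref{lem-unif}(a). Hence $h$ is regularly varying with index $-\bk$, and $n\sim Ch$ by Lemma~\ref{lem-unif}(b). Independence gives $\PP[\bar V^{(1)}>x]\ge1-\ee^{-n(x)}\sim n(x)$.

For the upper bound, let $0<r<1\wedge\bk$. Both $\sum_j\E[Z_j;Z_j\le1]$ and $\sum_j\E[Z_j^r;Z_j>1]$ are finite, so $\E[(\bar V^{(1)})^r]<\infty$. Fix an integer $k>\bk/r$. If $\bar V^{(1)}>x$ and all $Z_j\le x/(2k)$, the partial sums increase $k$ times in succession by more than $x/(2k)$. Distinguishing according to the size of the largest summand, we get
\[ \PP[\bar V^{(1)}>x]\le n((1-\eps)x)+n\Big(\frac x{2k}\Big)\PP[\bar V^{(1)}>\eps x]+\PP\Big[\bar V^{(1)}>\frac x{2k}\Big]^k. \]
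The last two terms are $o(n(x))$. Now let $\eps\to0$.
\end{proof}

\subsection{Proofs for Section \ref{s32}}\label{s63}

We assume \eqref{Tq} and fix a sufficiently small compact neighbourhood $\mathcal I$ of $\bp$. Let $E$ be standard exponential and $N$ an independent standard normal variable, and put $W(h)=\sqrt b\,hN-bh^2/2$. We first isolate the properties that $U$ and $V$ have in common.

\begin{definition}
A continuous process $(\Xi(\vp))_{\vp\in\mathcal I}$, defined on a space with a finite measure $M$, is \emph{admissible} if the following hold for some $K,c_0>0$.
\begin{enumerate}
\item[(A1)] If $z\ge1$ and $\max_{[\vp,\theta]}\Xi>z$, then $\Xi(\vp)\vee\Xi(\theta)>z(1-K(\theta-\vp)^2)$.
\item[(A2)] $M[\Xi(\vp)+\Xi(\theta)>2z]\le K\exp(-z(1+c_0(\vp-\theta)^2))$ for $z\ge0$ and $\vp,\theta\in\mathcal I$.
\item[(A3)] As $(\la,\theta)\to(\infty,\bp)$ we have $M[\Xi(\theta)>\la]\sim\ee^{-\la}$. Conditionally on this event, $\Xi(\theta+h/\sqrt\la)-\la$ converges in law to $E+W(h)$, locally uniformly in $h\in\mathbb R$.
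\end{enumerate}
\end{definition}

\begin{lemma}\label{lem-adm}
The process $\kappa(\vp)\log U^\vp$ is admissible for $M=\PP$, and $\kappa(\vp)\log V^\vp$ is admissible for $M=\PP/C$.
\end{lemma}

\begin{proof}
First let $\Xi(\vp)=\Lambda(1-b(\vp-\Theta)^2/2)$. Its maximum over an interval is attained at an endpoint or equals $\Lambda$, which gives (A1). Put $N_\theta=\sqrt{b\Lambda}(\Theta-\theta)$. On its range, the pair $(\Xi(\theta),N_\theta)$ has density $\ee^{-z}$ times the standard normal density, and
\[ \Xi(\theta+u)=\Xi(\theta)+\sqrt{b\Lambda}\,N_\theta u-b\Lambda u^2/2. \]
This gives $\PP[\Xi(\theta)>z]\le\ee^{-z}$ and (A3). Finally, $\Xi(\vp)+\Xi(\theta)>2z$ implies $\Lambda>z$, hence $\Xi(\frac{\vp+\theta}2)>z(1+b(\vp-\theta)^2/8)$, and (A2) follows.

Now let $\Xi(\vp)=\kappa(\vp)\log V^\vp$ and $\ell_\vp(y)=\kappa(\vp)\log(1+\vp y)$. By the definition of $\kappa$ and by \eqref{const},
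\begin{equation}\label{fisher}
\int(\ee^{\ell_\vp}-1)\,\dd\nu=\eta\kappa(\vp),\qquad\int\big(\partial_\vp\ell_\vp|_{\vp=\bp}\big)^2\,\dd\nu^*=\bk\mu b.
\end{equation}
The limits under integrals below are justified by $|\partial_\vp\ell_\vp(y)|\le K\log(1+y)$ and $\max_{\mathcal I}\kappa<q$.

\emph{(A1).} Products and integrals of log-convex functions are log-convex, so $\log V^\vp$ is convex in $\log\vp$. As $1/\kappa$ is smooth on $\mathcal I$, there is $K$ such that
\begin{equation}\label{convex}
\log V^\vp-z/\kappa(\vp)+Kz(\log\vp-\log\theta)^2\quad\text{is convex in $\log\vp$, for all $z\ge0$ and $\theta\in\mathcal I$.}
\end{equation}
A convex function on an interval is maximal at an endpoint, and (A1) follows.

\emph{(A2).} Use Lemma~\ref{lem-fact} with $u=\kappa(\vp)/2$ and $v=\kappa(\theta)/2$. For small $\mathcal I$, \eqref{fisher} yields
\[ \log\E[\ee^{\zeta_1}]=-\frac12\int(\ee^{\ell_\vp/2}-\ee^{\ell_\theta/2})^2\,\dd\nu\le-\frac{\bk\mu b}{16}(\vp-\theta)^2. \]
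The derivative of $p\mapsto\log\E[\ee^{p\zeta_1}]$ is bounded near $1$, uniformly in $\vp$ and $\theta$. So $\E[\ee^{p\zeta_1}]\le1$ for $p=1+c_0(\vp-\theta)^2$ with a small $c_0>0$. Thus $\psi(z)\le\ee^{-pz}$ and $\PP[G>z]\le K\ee^{-pz}\E[D\ee^{pG}]$. If $\mathcal I$ is small, the factor $D$ ensures that $D\ee^{pG}\le K(V^{\max\mathcal I})^{u'}$ for some $u'<\kappa(\max\mathcal I)$. Hence the expectation is bounded.

\emph{(A3).} The first assertion is Lemma~\ref{lem-unif}(b). Put $k=\kappa(\theta)$, $B=\la^{1/4}$ and $\vp_h=\theta+h/\sqrt\la$, where $h$ may also be a convergent sequence. Let $\tau$ be the first passage time of $k\xi^\theta$ above $\la-B$, and let $R$ be the overshoot. Let $\PP^\theta$ have density process $\ee^{k\xi^\theta_t}$, so that $\nu$ is replaced by $\ee^{\ell_\theta}\nu$.

Under $\PP^\theta$, the mean of $k\xi_1^\theta$ tends to $\bk\mu$, and each moment of its L\'evy measure stays bounded. Hence $\tau/\la\to1/(\bk\mu)$ in probability. Also $\PP^\theta[R>B/2]\to0$, since the expected number of jumps larger than $B/2$ up to time $K\la$ is $O(\la B^{-5})$.

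Let $\Delta_t(h)=\kappa(\vp_h)\xi_t^{\vp_h}-k\xi_t^\theta$. This L\'evy process has jumps $d_h=\ell_{\vp_h}-\ell_\theta$. By \eqref{fisher},
\[ \E^\theta[\Delta_\la(h)]=\la\int(1+d_h-\ee^{d_h})\ee^{\ell_\theta}\dd\nu\to-\frac{\bk\mu bh^2}2,\qquad\la\int d_hd_{h'}\ee^{\ell_\theta}\dd\nu\to\bk\mu b\,hh', \]
and $\la\int|d_h|^3\ee^{\ell_\theta}\dd\nu\to0$. The functional central limit theorem for $(\Delta_{\la t}(h))_{t\ge0}$ now shows that, under $\PP^\theta$ and jointly for finitely many $h$,
\begin{equation}\label{LAN}
\Delta_\tau(h)\Rightarrow W(h),\qquad\sup_{t\le\tau}|\Delta_t(h)|=O_P(1).
\end{equation}

For $s\ge0$ let $\mathcal E_s=\{\tau<\infty,\ R\le B/2,\ k\log V^\theta(\tau)>B-R+s\}$. The strong Markov property and Lemma~\ref{lem-unif}(b) give, uniformly over events $H$ determined by the path up to $\tau$,
\[ \PP[H\cap\mathcal E_s]=(C+o(1))\,\ee^{-\la-s}\,\PP^\theta[H,\,R\le B/2]. \]
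In particular, $\mathcal E_0$ is a subset of $\{\Xi(\theta)>\la\}$ with asymptotically the same probability, so we may condition on $\mathcal E_0$ instead. Given $\mathcal E_0$, \eqref{LAN} remains valid, and $E_\la:=k\log V^\theta(\tau)-B+R$ converges in law to $E$, independently of $W$.

Next we replace $\theta$ by $\vp_h$ after time $\tau$. For $z\in[B/2,B]$ and fixed real $s$, the events $\{k\log V^\theta>z+s\}$ and $\{k\log V^{\vp_h}>z+s\}$ are nested. Since $B(\kappa(\vp_h)-k)\to0$, both have probability $(C+o(1))\ee^{-z-s}$, uniformly in $z$. Applying this to a fine finite grid of values $s$, we obtain, given $\mathcal E_0$,
\[ \kappa(\vp_h)\log V^{\vp_h}(\tau)=k\log V^\theta(\tau)+o_P(1). \]
Consequently, in the decomposition
\[ V^{\vp_h}=\beta\int_0^\tau\ee^{\xi^{\vp_h}_t}\dd t+\ee^{\xi_\tau^{\vp_h}}V^{\vp_h}(\tau), \]
the second term equals $\exp\big((\la+E_\la+\Delta_\tau(h)+o_P(1))/\kappa(\vp_h)\big)$. The first term is at most $\beta\tau\exp\big((\la-B+O_P(1))/\kappa(\vp_h)\big)$, which is negligible in comparison because $\tau=O_P(\la)$. This proves convergence of the finite-dimensional distributions. Tightness follows from \eqref{convex} with $z=\la$, since the Lipschitz constant of a convex function on a compact interval is controlled by finitely many of its values on a larger interval.
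\end{proof}

For a probability measure $\rho$ with compact support, let
\begin{equation}\label{G}
\mathcal G(\rho)=\E\Big[\Big(\int\ee^{W(h)/\bk}\rho(\dd h)\Big)^\bk\Big]=\frac{\sqrt{b/2}}{\Gamma(1/2)}\int_{\mathbb R}\Big(\int\ee^{-b(h-z)^2/(2\bk)}\rho(\dd h)\Big)^\bk\dd z.
\end{equation}
On measures supported by a fixed compact interval, $\mathcal G$ is positive and weakly continuous.

\begin{lemma}\label{lem-loc}
Let $\Xi$ be admissible and $Q>0$. Let $(\la,\theta)\to(\infty,\bp)$, let $\rho$ be varying probability measures on $[0,Q]$, and let $a>0$ vary with $\log a=O(\log\la)$. With $\vp_h=\theta+h/\sqrt\la$ and
\[ Y=a\int\ee^{(\Xi(\vp_h)-\la)/\kappa(\vp_h)}\rho(\dd h), \]
we have $M[Y>1]\sim\ee^{-\la}a^{\kappa(\theta)}\mathcal G(\rho)$.
\end{lemma}

\begin{proof}
By compactness we may assume that $\rho$ converges weakly to some $\rho_0$. Put $\la'=\la-\kappa(\theta)\log a\sim\la$. Then $a\ee^{-\la/\kappa(\vp_h)}\sim\ee^{-\la'/\kappa(\vp_h)}$ uniformly in $h\in[0,Q]$. With $Z=(\int\ee^{W/\bk}\dd\rho_0)^\bk$ and $R$ fixed, (A3) at level $\la'-R$ gives
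\[ \ee^{\la'}M[Y>1,\ \Xi(\theta)>\la'-R]\to\ee^R\,\PP[\ee^{E-R}Z>1]=\E[Z\wedge\ee^R]. \]
By (A1), $Y>1$ implies $\Xi(\theta)\vee\Xi(\vp_Q)>\la'-K$, with $K$ depending on $Q$ but not on $R$. For $R>K$, (A3) at the point $\vp_Q$ therefore yields
\[ \limsup\ee^{\la'}M[Y>1,\ \Xi(\theta)\le\la'-R]\le\ee^K\,\PP[E+W(-Q)\le K-R]. \]
Let $R\to\infty$.
\end{proof}

The next proposition is the core of the argument.

\begin{proposition}\label{prop-comp}
Let $(\Xi,M)$ and $(\tilde\Xi,\tilde M)$ be admissible. Let $m$ run through a sequence of nonzero measures on $[\bp-\delta,\bp]$, where $\delta\to0$ and $|m|\to0$. Put $Y=\int\ee^{\Xi/\kappa}\dd m$ and $\tilde Y=\int\ee^{\tilde\Xi/\kappa}\dd m$. Then, for every $s>0$,
\[ M[sY>1]\sim s^\bk\tilde M[\tilde Y>1]. \]
If $\bk\ge1$ and $\la$ is defined by $\int\ee^{\la/\kappa}\dd m=1$, then also $M[Y>1]=O(\ee^{-\la})$.
\end{proposition}

\begin{proof}
Define $\la$ in this way for any $\bk$. Then $\la\to\infty$. Constants may depend on $s$.

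\emph{Step 1: windows.} Let $I_j=(\bp-j/\sqrt\la,\ \bp-(j-1)/\sqrt\la]$. We only need the windows meeting $[\bp-\delta,\bp]$, and eventually there are at most $\sqrt\la$ of them. Put
\[ a_j=\int_{I_j}\ee^{\la/\kappa}\dd m,\qquad\kappa_j=\min_{I_j}\kappa\ge\bk,\qquad\sigma_j=a_j^{\kappa_j},\qquad H_j=\sup_{I_j}\ee^{(\Xi-\la)/\kappa}. \]
Since $\sum_ja_j=1$, we have $\Sigma:=\sum_j\sigma_j\ge\la^{-q/2}$. If $\log u=O(\log\la)$, then by (A1) the event $H_j>u$ forces $\Xi>\la+\kappa_j\log u-K$ at an endpoint of $I_j$. So (A2) gives $c_1>0$ such that
\begin{equation}\label{pair}
M[H_j>u,\,H_k>v]\le K\ee^{-\la}u^{-\kappa_j/2}v^{-\kappa_k/2}\ee^{-c_1(j-k)^2}\quad\text{if }\log u,\log v=O(\log\la).
\end{equation}
The case $j=k$ is included.

Fix a large $r$. By \eqref{pair}, $\max_jH_j\le\la^{r-1}$ outside a set of measure $o(\Sigma\ee^{-\la})$. Outside this set, the windows with $a_j<\la^{-r}$ contribute at most $\la^{-1/2}$ to $Y$. They also contribute only $o(\Sigma)$ to $\Sigma$. For the remaining windows we shall prove the assertion for every $s$, with both sides at least of order $\Sigma\ee^{-\la}$. We may therefore delete the light windows, keep $\la$, and assume that $a_j=0$ or $a_j\ge\la^{-r}$ for each $j$.

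The contribution of $I_j$ to $sY$ is at most $X_j:=sa_jH_j$; we set $X_j=\sigma_j=0$ for windows without mass. By \eqref{pair},
\begin{equation}\label{pairX}
M[X_j\wedge X_k>t]\le K\ee^{-\la}t^{-q}\sqrt{\sigma_j\sigma_k}\,\ee^{-c_1(j-k)^2},\qquad1/\la\le t\le1.
\end{equation}

\emph{Step 2: blocks.} Fix integers $R\ge8$ and $Q>2R$. Partition the integers into blocks of $Q$ consecutive indices, and call an index \emph{marginal} if it is among the first $R$ or the last $R$ of its block. By averaging over the $Q$ possible partitions, we can choose one for which the marginal $\sigma_j$ sum to at most $2R\Sigma/Q$.

A \emph{defect} is either a pair $j<k$ with $k-j\ge R$ and $X_j\wedge X_k>(k-j)^{-2}$, or a marginal index $j$ with $X_j>1/(4R)$. Let $\mathcal D$ be the number of defects. By \eqref{pairX} and the Cauchy-Schwarz inequality,
\begin{equation}\label{defect}
\int\mathcal D\,\dd M\le\eps\,\Sigma\ee^{-\la},\qquad\eps:=K\Big(\sum_{d\ge R}d^{2q}\ee^{-c_1d^2}+\frac{R^{q+1}}Q\Big).
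\end{equation}

For a set $A$ of indices, let $Y_A$ be the corresponding part of $Y$. Suppose that $A$ is a union of blocks which contains no defect, and that $sY_A>1$. We claim that
\begin{equation}\label{one}
sY_{A\setminus B}\le4/R\quad\text{for some block }B\subset A.
\end{equation}
Let $j$ maximize $X_j$ over $A$. The indices $k\in A$ with $|k-j|\ge R$ contribute at most $2\sum_{d\ge R}d^{-2}\le4/R\le1/2$. Hence $X_j>1/(4R)$, so $j$ is not marginal. Its block then contains all $k$ with $|k-j|<R$, which proves \eqref{one}.

Let $\mathcal N$ be the number of blocks with $sY_B>1$. The union of two adjacent such blocks contains a defect by \eqref{one}. Two non-adjacent such blocks contain indices $j$ and $k$, one in each, with $X_j\wedge X_k>1/Q$, and this pair is a defect. No defect is used more than twice, so $\binom{\mathcal N}2\le2\mathcal D$. Bonferroni's inequality, \eqref{defect} and \eqref{one} now give
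\begin{equation}\label{sandwich}
\sum_BM[sY_B>1]-2\eps\Sigma\ee^{-\la}\le M[sY>1]\le\sum_BM[sY_B>1-4/R]+\eps\Sigma\ee^{-\la}.
\end{equation}

\emph{Step 3: summation.} Consider a block with $a_B:=\sum_{j\in B}a_j>0$, and let $\theta_B$ be the left endpoint of $\bigcup_{j\in B}I_j$. Let $\rho_B$ be the image of $a_B^{-1}\ee^{\la/\kappa}\dd m$, restricted to this union, under $\vp\mapsto\sqrt\la(\vp-\theta_B)$. Lemma~\ref{lem-loc} holds along arbitrary sequences and hence uniformly in $B$. Thus, for every fixed $s'>0$,
\[ \sum_BM[s'Y_B>1]\sim(s')^\bk\,\Sigma'\ee^{-\la},\qquad\Sigma':=\sum_Ba_B^{\kappa(\theta_B)}\mathcal G(\rho_B). \]
Splitting the outer integral in \eqref{G} into unit intervals gives
\[ \mathcal G(\rho_B)\ge c_2\sum_{j\in B}(a_j/a_B)^\bk\ge c_2\sum_{j\in B}(a_j/a_B)^{\kappa_j}, \]
where $c_2>0$ depends only on $b$. Since $a_B^{\kappa(\theta_B)-\kappa_j}\to1$ uniformly, eventually $\Sigma'\ge c_2\Sigma/2$. By \eqref{sandwich}, all limit points of $M[sY>1]/(\Sigma'\ee^{-\la})$ lie in
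\[ \big[s^\bk-4\eps/c_2,\ s^\bk(1-4/R)^{-\bk}+2\eps/c_2\big]. \]
The number $\Sigma'$ does not depend on $\Xi$ or $s$. We apply the same bounds to $\tilde\Xi$ with $s=1$, and let first $Q$ and then $R$ tend to infinity. This proves the first assertion. If $\bk\ge1$, then $\sum_Ba_B^{\kappa(\theta_B)}\le1$, so $\Sigma'$ is bounded for fixed $Q$. This proves the second.
\end{proof}

Let $\mathcal M$ be the set of measures on $[0,\bp]$ of mass at most $1$.

\begin{lemma}\label{lem-det}
The following statements hold uniformly in $m\in\mathcal M$.
\begin{enumerate}
\item[(a)] For $s,\eps>0$ there is $\kappa'>\bk$ such that, for all large $x$,
\[ \big|\PP[sV[m]>x]-Cs^\bk\,\PP[U[m]>x]\big|\le\eps\,\PP[U[m]>x]+x^{-\kappa'}. \]
\item[(b)] If $\bk\ge1$, then $\PP[V[m]>x]\le K\int x^{-\kappa(\vp)}m(\dd\vp)+x^{-\kappa'}$ for some $\kappa'>\bk$ and all large $x$.
\item[(c)] For every $r>0$,
\[ x^\bk\,\PP[V[m]>x]=(C+o(1))\Big(\int x^{-c(\bp-\vp)}m(\dd\vp)\Big)^\bk+O((\log x)^{-r}). \]
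\end{enumerate}
\end{lemma}

\begin{proof}
Let $m'$ be the restriction of $m$ to $[\bp-\delta,\bp]$. Then
\[ 0\le V[m]-V[m']\le V^{\bp-\delta},\qquad0\le U[m]-U[m']\le\ee^{\Lambda/\kappa(\bp-\delta)}. \]
For fixed $\delta>0$, both bounds have a finite moment of order larger than $\bk$. Apply Proposition~\ref{prop-comp} to $m'/x$ and the processes of Lemma~\ref{lem-adm}. Since it holds along every sequence, for any finite set of factors $s'$ both $\PP[s'V[m']>x]/C$ and $\PP[s'U[m']>x]$ equal $(s')^\bk\PP[U[m']>x]$ up to an arbitrarily small relative error, uniformly in $m$, once $\delta$ and $1/x$ are small. Now (a) follows from \eqref{split}.

In the same way, for $\bk\ge1$ and $m'\neq0$ we have $\PP[V[m']>x]\le K\ee^{-\la}$, where
\begin{equation}\label{lam}
\int\ee^{\la/\kappa(\vp)}m'(\dd\vp)=x.
\end{equation}
Insert $z=\ee^{\la/\kappa(\vp)}/x$ into the inequality $z\le\frac12+2^qz^{\kappa(\vp)}$ and integrate. This gives $\ee^{-\la}\le2^{q+1}\int x^{-\kappa(\vp)}m'(\dd\vp)$, and (b) follows from \eqref{split}.

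For (c), put $l=\log x$ and $\delta=l^{-3/4}$. By Lemma~\ref{lem-unif}(a), $\PP[V^{\bp-\delta}>x/l]=O(x^{-\bk}l^{-r})$. Replacing $m$ by $m'$ changes the integral in (c) by at most $\exp(-cl^{1/4})$. So it suffices to treat $m'$. If $|m'|\le\ee^{-\sqrt l}$, both sides are $O(l^{-r})$. Otherwise \eqref{lam} gives $\la/\bk=l+O(\sqrt l)$, and hence
\[ \la/\kappa(\vp)=\la/\bk-c(\bp-\vp)l+o(1)\quad\text{uniformly on }[\bp-\delta,\bp]. \]
Thus $\ee^{-\la}\sim x^{-\bk}(\int x^{-c(\bp-\vp)}m'(\dd\vp))^\bk$. Since $\delta\sqrt\la\to0$ and $\mathcal G(\delta_0)=1$, Lemma~\ref{lem-loc} with $\theta=\bp-\delta$ gives $\PP[V[m']>x]\sim C\ee^{-\la}$.
\end{proof}

\begin{lemma}\label{lem-rand}
Let $m$ be a random element of $\mathcal M$, independent of $U$ and $V$, which charges each neighbourhood of $\bp$ with positive probability. Then $\PP[V[m]>x]$ is regularly varying with index $-\bk$ and equivalent to $C\,\PP[U[m]>x]$. If $A\ge0$ is bounded and $(A,m)$ is independent of $V$, then
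\[ \PP[AV[m]>x]=\E\big[A^\bk;V[m]>x\big]+o(\PP[V[m]>x]). \]
\end{lemma}

\begin{proof}
Since $V[m]\ge m([\bp-\delta,\bp])V^{\bp-\delta}$ for every small $\delta$, Lemma~\ref{lem-unif}(b) gives $\PP[V[m]>x]\ge x^{-\bk-o(1)}$. So the term $x^{-\kappa'}$ is negligible when we integrate Lemma~\ref{lem-det}(a) over the law of $m$. This proves the first two assertions. Integrating over the events $\{A=s\}$ proves the third when $A$ takes finitely many values. The general case follows by approximating $A$ from above and below.
\end{proof}

\begin{proof}[Proofs of Theorem~\ref{thm2} and Corollary~\ref{cor2}]
The theorem is Lemma~\ref{lem-rand} with $m=\pi$. In the corollary, the integral is at least $\ee^{-c}(\log x)^{-r}$, so the error term in Lemma~\ref{lem-det}(c) can be made negligible. The last formula is Karamata's Tauberian theorem.
\end{proof}

\subsection{Proofs for Section \ref{s33}}\label{s64}

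Fix $T>0$. Let $Z_T$ be the part of the series for $\bar V^{(3)}$ in \eqref{models} with $t_i\le T$, and let $\Pi_T$ and $\Pi^*_T$ be the corresponding parts of $\Pi$ and $\Pi^*$. Write $\hat V^\vp=V^\vp(T)$ and $A=\exp(\xi_T^\bp)$. Splitting each $V^{\phi_i}(t_i)$ at time $T$ gives
\begin{equation}\label{ZT}
Z_T=R_T+\hat V[m_T],\qquad m_T=\sum_{t_i\le T}\ee^{-\eta t_i}\phi_iy_i\exp\big(\xi_T^{\phi_i}-\xi_{t_i}^{\phi_i}\big)\delta_{\phi_i}.
\end{equation}
The tuple $(A,\Pi_T,R_T,m_T)$ is independent of $\hat V$. Compare each $\phi_i$ with $\bp$ and use \eqref{Pi}, together with the concavity of $\vp\mapsto\log(1+\vp y)$. This yields
\begin{equation}\label{mT}
\begin{gathered}
0\le R_T\le\beta\int_0^T\ee^{\xi_s^\bp}\dd s\le\beta T\ee^{\eta T}A,\qquad m_T\le A\Pi_T,\\
m_T\ge(1-\delta/\bp)\,\ee^{-\delta J_T/\bp}A\Pi_T\quad\text{on }[\bp-\delta,\bp],\quad 0\le\delta<\bp.
\end{gathered}
\end{equation}
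Weighting $\PP$ by $A^u/\E[A^u]$ replaces $\nu$ by $(1+\bp y)^u\nu(\dd y)$ on $[0,T]$ and does not affect $\hat V$. In particular, weighting by $A^\bk$ turns the law of $\Pi_T$ into that of $\Pi_T^*$, and $\E[\ee^{-\bk J_T^*}]=\ee^{-\bk\eta T}$. The compensation formula then gives
\begin{equation}\label{omega}
\E\Big[\sum_i(w_i^*)^\bk\Big]=\int_0^\infty\ee^{-\bk\eta t}\dd t\int\Big(\frac{\bp y}{1+\bp y}\Big)^\bk\nu^*(\dd y)=\omega.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm3}(a)]
By \eqref{ZT} and \eqref{mT},
\[ A\Pi_T(\{\bp\})\hat V^\bp\le Z_T\le A\Pi_T((\bp-\delta,\bp])\hat V^\bp+R_T+A\hat V^{\bp-\delta}. \]
The last two terms have finite moments of order $\bk$ by \eqref{mom}, so their tails are $o(x^{-\bk})$. The function $x^\bk\PP[\hat V^\bp>x]$ is bounded and tends to $C$. Dominated convergence and \eqref{split}, followed by $\delta\to0$, give
\[ x^\bk\PP[Z_T>x]\to C\,\E[A^\bk\Pi_T(\{\bp\})^\bk]=C\,\E[\Pi_T^*(\{\bp\})^\bk]. \]
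Since $0\le\bar V^{(3)}-\beta/\eta-Z_T\le\ee^{-\eta T}\hat V^\bp$, the result follows from \eqref{split} as $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}(b)]
Put $G(x)=\PP[V[\Pi^*]>x]$, $G_T(x)=\PP[V[\Pi_T^*]>x]$ and $H(x)=\int\PP[V^\vp>x]\,\pi(\dd\vp)$. By Lemma~\ref{lem-rand}, these functions are regularly varying with index $-\bk$, and $G(x)\sim C\,\PP[U[\Pi^*]>x]$. Clearly $G_T\le G$. Keeping only the largest weight of $\Pi^*$ shows that $H\le KG$. Fix $p\in(\bk,q)$, so that $G(x/s)\le Ks^pG(x)$ for $s,x\ge1$. We have to prove $\PP[\bar V^{(3)}>x]\sim G(x)$.

\emph{Step 1.} Let $Y=\hat V[\Pi_T]$, so that $\E[A^\bk;Y>x]=G_T(x)$. We claim that
\begin{equation}\label{UI}
\E[A^q;Y>x]\le K_TG(x),\qquad x>0.
\end{equation}
The measure $(1+\bp y)^q\nu(\dd y)$ is the sum of $\nu^*$ and a finite measure. So after weighting by $A^q/\E[A^q]$, the points on $[0,T]$ consist of a $\nu^*$-configuration and an independent Poisson number $\mathcal N$ of extra points. Adding points can only decrease the weights \eqref{Pi} of the old ones, and the new weights are at most $1$. The weighted probability of $\{Y>x\}$ is therefore at most
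\[ G(x/2)+\E\big[\mathcal NH(x/(2\mathcal N));\ \mathcal N\ge1\big]\le K_TG(x), \]
which proves \eqref{UI}. Since $A\ge\ee^{-\eta T}$, we also get $\PP[Y>x]\le K_TG(x)$.

\emph{Step 2.} By \eqref{UI}, for $x\ge1$,
\[ \PP[AY>x,\,A>2^n]\le\sum_{k\ge n}2^{-kq}\,\E[A^q;Y>2^{-k-1}x]\le K_T2^{-n(q-p)}G(x), \]
and $\E[A^\bk;Y>x,\,A>2^n]$ obeys the same bound. On the complementary event, Lemma~\ref{lem-rand} gives
\[ \PP[AY>x,\,A\le2^n]=\E[A^\bk;Y>x,\,A\le2^n]+o(G(x)). \]
On $\{A\le2^n\}$ the variable $J_T$ is bounded. So for given $n$ and $\eps$, \eqref{mT} shows that, for small $\delta$,
\[ (1-\eps)AY\mathbf 1_{\{A\le2^n\}}-2^n\hat V^{\bp-\delta}\le Z_T\le AY+R_T. \]
The tails of $\hat V^{\bp-\delta}$ and $R_T$ are $o(G(x))$. Using \eqref{split} and then letting $\eps\to0$ and $n\to\infty$, we obtain
\begin{equation}\label{ZG}
\PP[Z_T>x]=G_T(x)+o(G(x)).
\end{equation}

\emph{Step 3.} We let $T\to\infty$ through the integers. The measure $\Pi^*-\Pi_T^*$ is $\ee^{-J_T^*}$ times an independent copy of $\Pi^*$. So Lemma~\ref{lem-rand} gives $\PP[V[\Pi^*-\Pi_T^*]>x]\sim\ee^{-\bk\eta T}G(x)$. By \eqref{split}, $\liminf_{x\to\infty}G_T(x)/G(x)$ tends to $1$ as $T\to\infty$.

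Moreover, $\bar V^{(3)}-\beta/\eta-Z_T=\sum_{n\ge T}\ee^{-\eta n}Z^{[n]}$, where each $Z^{[n]}$ has the law of $Z_1$. If $\sum_{n\ge T}\ee^{-\eta n/2}\le\eps$, then by \eqref{ZG} and Potter's bounds this remainder exceeds $\eps x$ with probability at most
\[ \sum_{n\ge T}\PP[Z_1>\ee^{\eta n/2}x]\le KG(x)\sum_{n\ge T}\ee^{-\bk\eta n/4}, \]
where $K$ does not depend on $T$. Together with \eqref{split} and \eqref{ZG}, this completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor3}]
Order the weights as $w_1^*\ge w_2^*\ge\dots$. Their marks, denoted by $\phi_i$ in this proof, are i.i.d.\ and independent of $J^*$ and $V$.

(a) Let $h(x)=\int x^{-\kappa(\vp)}\pi(\dd\vp)$. As in the proof of Theorem~\ref{thm1}, Lemma~\ref{lem-unif} gives $H\sim Ch$. For every small $\delta>0$,
\[ \PP[V^{\phi_1}>x,\,V^{\phi_2}>x]\le\pi((\bp-\delta,\bp])H(x)+\PP[V^{\bp-\delta}>x], \]
so the left side is $o(H(x))$. For finitely many nonnegative variables with comparable regularly varying tails and negligible pairwise joint tails, the tail of the sum is equivalent to the sum of the tails \cite[Lemma~2.1]{DR}. We apply this conditionally on the weights, with the dominating bound $nH(x/n)$, and get
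\[ \PP\Big[\sum_{i\le n}w_i^*V^{\phi_i}>x\Big]\sim H(x)\,\E\Big[\sum_{i\le n}(w_i^*)^\bk\Big]. \]
In view of \eqref{split} and \eqref{omega}, it remains to prove that
\[ \limsup_{x\to\infty}\frac1{h(x)}\PP\Big[\sum_{i>n}w_i^*V^{\phi_i}>x\Big]\le K\,\E\Big[\sum_{i>n}(w_i^*)^{1\wedge\bk}\Big]. \]
For $\bk\ge1$ this follows by integrating Lemma~\ref{lem-det}(b). For $\bk<1$ choose $\delta$ with $\kappa(\bp-\delta)<1$. The marks below $\bp-\delta$ contribute at most $V^{\bp-\delta}$, which is negligible. For the others we use the subadditivity of $z\mapsto1\wedge z$ and the bound $\E[1\wedge(wV^\vp/x)]\le Kw^\bk x^{-\kappa(\vp)}$ for $w\le1$, which follows from Lemma~\ref{lem-unif}(a). The formula under \eqref{RV} follows from Karamata's Tauberian theorem and $\kappa'(\bp)=-c\bk$.

(b) Put $\sigma^\alpha=\int x^{-c\alpha(\bp-\vp)}\pi(\dd\vp)\sim\Gamma(1+\gamma)F(1/(c\alpha\log x))$ and $B_i=x^{-c(\bp-\phi_i)}/\sigma$. Then $\E[B_1^\alpha]=1$, while $B_1\to0$ a.s. By Theorem~\ref{thm3}(b) and Lemma~\ref{lem-det}(c), it suffices to find the limit of $\E[(\sum_iw_i^*B_i)^\bk]$.

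As in \cite{GPY}, consider $g(u)=\sum_i(1-\ee^{-uw_i^*})$. Its compensator is $\int_0^\infty\chi(u\ee^{-J_t^*})\,\dd t$, where
\[ \chi(u)=\int\big(1-\ee^{-u\bp y/(1+\bp y)}\big)\nu^*(\dd y)\sim k\bp^\alpha\Gamma(1-\alpha)u^\alpha\quad(u\to\infty), \]
and $\chi(u)\le Ku^\alpha$ for all $u>0$. The compensated sum has variance at most $\E[g(u)]\le Ku^\alpha$. Hence $\eps(u):=\E|u^{-\alpha}g(u)-D_\alpha|$ is bounded and tends to $0$ as $u\to\infty$.

Fix $s>0$ and let $e_i=\E[1-\ee^{-sw_i^*B_i}\mid J^*]$. Then $\max_ie_i\le\E[1-\ee^{-sB_1}]\to0$, and
\[ \E\Big|\sum_ie_i-D_\alpha s^\alpha\Big|\le s^\alpha\,\E[\eps(sB_1)B_1^\alpha]\to0. \]
Therefore $1-\E[\exp(-s\sum_iw_i^*B_i)]=1-\E[\prod_i(1-e_i)]$ converges to $1-\E[\ee^{-D_\alpha s^\alpha}]$, and it is bounded by $1\wedge Ks^\alpha$. Finally we use the identity
\[ z^\bk=\frac\bk{\Gamma(1-\bk)}\int_0^\infty(1-\ee^{-sz})s^{-\bk-1}\dd s. \]
Since $\bk<\alpha$, dominated convergence gives the limit $\Gamma(1-\bk/\alpha)\E[D_\alpha^{\bk/\alpha}]/\Gamma(1-\bk)$.
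\end{proof}

\subsection{Proofs for Section \ref{s4}}\label{s65}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
Since $\log f(\ee^z)-\bk z=o(z)$, this function is eventually dominated by an increasing concave $C^1$ function $R_0$ with $R_0(0)=0$ and $R_0'(z)\to0$. Put $R(z)=R_0(z)+\sqrt z$. Then $R'$ decreases to $0$ and $zR'(z)-R(z)\le-\sqrt z/2$, so $\int_0^\infty\ee^{zR'(z)-R(z)}R'(z)\,\dd z<\infty$. By Pitman's criterion \cite[Prop.~A3.16]{EKM}, $\ee^{-R}$ is a subexponential tail.

Define $z_n$ by $R(z_n)=n$, so that $z_n\le n^2$ and $z_n/n\to\infty$. Let
\[ \nu=\sum_{n\ge1}\ee^{-n-\bk z_n}\delta_{\exp(z_n)},\qquad\bp=1, \]
and define $\eta$ by $\Psi(\bk,1)=0$. Then \eqref{T} holds, and $\int f\,\dd\nu\le K+\sum_n\ee^{-\sqrt{z_n}}<\infty$.

We first show that, for every $\vp<1$,
\begin{equation}\label{trunc}
\E[(V^\vp)^\bk;V^1>x]\le K(\vp)\,\ee^{-R(\log x)},\qquad x\ge1.
\end{equation}
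We have $\log V^1\le J_n+\log(\beta/\eta+V^1(n))$. Weighting $\PP$ by $\exp(\bk\xi_n^\vp-n\Psi(\bk,\vp))$ replaces $\nu$ on $[0,n]$ by a measure dominated by $\nu^*$. The bound for $\log V^1$ is then stochastically dominated by a sum of $\mathcal N+1$ independent variables with tail $1\wedge K\ee^{-R}$, where $\mathcal N$ is Poisson with mean $n|\nu^*|$. By Kesten's bound \cite[Lemma~1.3.5]{EKM}, a sum of $j$ such variables has tail at most $K_\eps(1+\eps)^j\ee^{-R}$. Therefore
\[ \E[\ee^{\bk\xi_n^\vp};V^1>x]\le K_\eps\exp\big(n\Psi(\bk,\vp)+\eps n|\nu^*|\big)\,\ee^{-R(\log x)}. \]
For small $\eps$ this decays geometrically in $n$. Now \eqref{trunc} follows from \eqref{mom} and the subadditivity of $\|Z\|=\E[|Z|^\bk]^{1/(1\vee\bk)}$.

Let $\pi=\sum_{j\geq1}p_j\delta_{\vp_j}$ with $\vp_j=1-2^{-j}$. Write $\bar V^{(k)}=\sum_jY_j$, where $Y_j$ collects the terms with parameter $\vp_j$ and, for $k=3$, also $p_j\beta/\eta$. For $k=2,3$ we have $\bar V^{(k)}\le V^1$, $Y_j\le V^{\vp_j}$ and $\E[Y_j\mid S]=p_jV^{\vp_j}$. Hence $\E[Y_j^\bk\mid S]\le p_j^{1\wedge\bk}(V^{\vp_j})^\bk$. For $k=1$, the event $\bar V^{(1)}>x$ implies $V_j^1>x/2$ or $\bar V^{(1)}-Y_j>x/2$. The latter event is independent of $Y_j$ and has probability at most $(2/x)^\bk\E[(\bar V^{(1)})^\bk]$. So if the $p_j>0$ decrease fast enough, \eqref{trunc} and subadditivity give, in all three models,
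\[ \E[(\bar V^{(k)})^\bk]<\infty,\qquad\E[(\bar V^{(k)})^\bk;\bar V^{(k)}>x]=O(\ee^{-R(\log x)}). \]

On the other hand, consider a point with $t_i\le1$ and $y_i=\ee^{z_n}$, which belongs to $V_1$ if $k=1$ and has mark $\vp_1$ if $k=3$. Such a point forces $\bar V^{(k)}>x_n:=c_3\ee^{z_n}$ for a constant $c_3>0$. Thus
\[ x_n^\bk\,\PP[\bar V^{(k)}>x_n]\ge K^{-1}\ee^{-R(\log x_n)}=x_n^{-o(1)}. \]
If the tail were regularly varying, the last two displays would force its index to be $-\bk$. Karamata's theorem would then give $x^\bk\PP[\bar V^{(k)}>x]=o(\E[(\bar V^{(k)})^\bk;\bar V^{(k)}>x])$. This contradicts the same displays along $(x_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-bdry}]
Fix $s>1$. For $\vp<\vp_{\max}$, let $\tau$ be the first passage time of $\xi^\vp$ above $\log(2s)$, and put $a(\vp)=\PP[\tau<\infty]$. The process $\xi^{\vp_{\max}}$ has mean zero and is therefore unbounded above. Hence $a(\vp)\to1$ as $\vp\uparrow\vp_{\max}$. On $\{\tau<\infty\}$ we have
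\begin{equation}\label{amp}
V^\theta\ge2sV^\theta(\tau)\quad\text{for all }\theta\in[\vp,\vp_{\max}).
\end{equation}

For $k=1$, use the function $n$ of Section~\ref{s62}. By Lemma~\ref{lem-unif}(b), $n(x)\ge x^{-o(1)}$. By \eqref{amp}, \eqref{S} and Lemma~\ref{lem-unif}(a), $n(sx)\ge a(\vp)n(x)-O(x^{-\kappa(\vp)})$. So $n$ is slowly varying, and the claim follows from
\[ 1-\ee^{-n(x)}\le\PP[\bar V^{(1)}>x]\le\sum_j\E[1\wedge(Z_j/x)]=\frac1x\int_0^xn(u)\,\dd u\sim n(x). \]

Next, let $m$ be a random measure on $\Phi_L$, independent of $V$, with $\E[|m|^q]<\infty$ and $V[m]<\infty$ a.s. Suppose that it charges every neighbourhood of $\vp_{\max}$ with positive probability. Then $\PP[V[m]>x]\ge x^{-o(1)}$, and \eqref{amp} gives
\[ \PP[V[m]>sx]\ge a(\vp)\big(\PP[V[m]>x]-\PP[|m|V^\vp>x/2]\big). \]
The subtracted term decays polynomially, so $V[m]$ has a slowly varying tail. The choice $m=\pi$ settles $k=2$.

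For $k=3$, the relations \eqref{ZT} and \eqref{mT} remain valid. The choice $m=m_T$ shows that $Y_T:=Z_T+(1-\ee^{-\eta T})\beta/\eta$ has a slowly varying tail. We have $\bar V^{(3)}=Y_T+\ee^{-\eta T}Y_T'$, where $Y_T'$ has the law of $\bar V^{(3)}$. Hence
\[ \PP[x<\bar V^{(3)}\le2x]\le\PP[x/2<Y_T\le2x]+\PP[\ee^{\eta T}x/2<\bar V^{(3)}\le2\ee^{\eta T}x]. \]
The first term on the right is $o(\PP[\bar V^{(3)}>x])$, since $Y_T\le\bar V^{(3)}$. For $\ee^{\eta T}=4,4^2,\dots,4^j$, the intervals in the second term are disjoint subsets of $(x,\infty)$. Summing over these values gives
\[ j\,\PP[x<\bar V^{(3)}\le2x]\le(1+o(1))\,\PP[\bar V^{(3)}>x]. \]
Since $j$ is arbitrary, the tail of $\bar V^{(3)}$ is slowly varying.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} G.~Alsmeyer and A.~Behme. Tail behavior of Markov-modulated generalized Ornstein-Uhlenbeck processes. arXiv:2601.09314, 2026.

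\bibitem{BCK} A.~Behme, C.~Chong, and C.~Kl\"uppelberg. Superposition of COGARCH processes. {\em Stoch. Process. Appl.}, 125(4):1426--1469, 2015. Numbering as in arXiv:1305.2296.

\bibitem{BGT} N.H. Bingham, C.M. Goldie, and J.L. Teugels. {\em Regular Variation}. Cambridge University Press, Cambridge, 1987.

\bibitem{CK} C.~Chong and C.~Kl\"uppelberg. Integrability conditions for space-time stochastic integrals: theory and applications. {\em Bernoulli}, 21(4):2190--2216, 2015.

\bibitem{Damek} E.~Damek. Stochastic recurrence equation with diagonal matrices. arXiv:2106.11243, 2021.

\bibitem{DM} E.~Damek and S.~Mentemeier. Hidden regular variation for stochastic recursions with diagonal matrices. arXiv:2510.23130, 2025.

\bibitem{DR} R.A. Davis and S.I. Resnick. Limit theory for bilinear processes with heavy-tailed noise. {\em Ann. Appl. Probab.}, 6(4):1191--1210, 1996.

\bibitem{EKM} P.~Embrechts, C.~Kl\"uppelberg, and T.~Mikosch. {\em Modelling Extremal Events for Insurance and Finance}. Springer, Berlin, 1997.

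\bibitem{FK} V.~Fasen and C.~Kl\"uppelberg. Extremes of supOU processes. In {\em Stochastic Analysis and Applications: The Abel Symposium 2005}, pages 340--359. Springer, Heidelberg, 2007.

\bibitem{GP} A.~Gnedin and J.~Pitman. Regenerative composition structures. {\em Ann. Probab.}, 33(2):445--479, 2005.

\bibitem{GPY} A.~Gnedin, J.~Pitman, and M.~Yor. Asymptotic laws for compositions derived from transformed subordinators. {\em Ann. Probab.}, 34(2):468--492, 2006.

\bibitem{Goldie} C.M. Goldie. Implicit renewal theory and tails of solutions of random equations. {\em Ann. Appl. Probab.}, 1(1):126--166, 1991.

\bibitem{GK} D.~Grahovac and P.~Kevei. Tail behavior and almost sure growth rate of supOU processes. arXiv:2402.08584, 2024.

\bibitem{HR} J.~H\"usler and R.-D. Reiss. Maxima of normal random vectors: between independence and complete dependence. {\em Stat. Probab. Lett.}, 7(4):283--286, 1989.

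\bibitem{Kesten} H.~Kesten. Random difference equations and renewal theory for products of random matrices. {\em Acta Math.}, 131:207--248, 1973.

\bibitem{KLM04} C.~Kl\"uppelberg, A.~Lindner, and R.~Maller. A continuous-time GARCH process driven by a L\'evy process: stationarity and second-order behaviour. {\em J. Appl. Probab.}, 41(3):601--622, 2004.

\bibitem{KLM06} C.~Kl\"uppelberg, A.~Lindner, and R.~Maller. Continuous time volatility modelling: COGARCH versus Ornstein-Uhlenbeck models. In {\em From Stochastic Calculus to Mathematical Finance}, pages 393--419. Springer, Berlin, 2006.

\bibitem{Kyp} A.E. Kyprianou. {\em Fluctuations of L\'evy Processes with Applications}. Springer, Heidelberg, 2nd edition, 2014.

\bibitem{LS} T.L. Lai and D.~Siegmund. A nonlinear renewal theory with applications to sequential analysis I. {\em Ann. Statist.}, 5(5):946--954, 1977.

\bibitem{MW} S.~Mentemeier and O.~Wintenberger. Asymptotic independence ex machina: extreme value theory for the diagonal SRE model. {\em J. Time Ser. Anal.}, 43(5):750--780, 2022.

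\bibitem{PPS} J.C. Pardo, P.~Patie, and M.~Savov. A Wiener-Hopf type factorization for the exponential functional of L\'evy processes. {\em J. Lond. Math. Soc.}, 86(3):930--956, 2012.

\bibitem{Pickands} J.~Pickands III. Upcrossing probabilities for stationary Gaussian processes. {\em Trans. Amer. Math. Soc.}, 145:51--73, 1969.

\bibitem{Pollak} M.~Pollak. On the asymptotic formula for the probability of a type I error of mixture type power one tests. {\em Ann. Statist.}, 14(3):1012--1029, 1986.

\bibitem{ST} N.~Sakuma and M.~Tashiro. Modified ruin probability for a Cram\'er-Lundberg model driven by a compound mixed Poisson process. arXiv:2605.07059, 2026.

\bibitem{Zaf} P.~Zaffaroni. Contemporaneous aggregation of GARCH processes. {\em J. Time Ser. Anal.}, 28(4):521--544, 2007.

\end{thebibliography}
\end{document}
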